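# Global uniqueness in three-dimensional polarization tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the uniqueness problem of nonlinear polarization tomography in Euclidean three-space, with no smallness assumption. A continuous symmetric anisotropy tensor is determined by its polarization ray transform for three orthogonal rotation axes, and an arbitrarily small range of angles about each axis suffices. If the phase is not measured, the data still determine the trace-free part. For non-symmetric tensors we describe the non-uniqueness exactly. For six axes we prove Lipschitz stability and give a convergent reconstruction under an arbitrarily large a priori bound.

## 1. The problem and the results

Let $K\subset\mathbb R^3$ be compact and convex with nonempty interior. Let $f\in C(K;\mathbb C^{3\times3})$, extended by zero, so that $f$ may jump across $\partial K$. The dot product on $\mathbb C^3$ is bilinear. For $\theta\in S^2$, let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp_{\mathbb C}=\{\eta\in\mathbb C^3:\eta\cdot\theta=0\}$. Along a line $\gamma$ with direction $\theta$, the polarization $\eta\in\theta^\perp_{\mathbb C}$ obeys
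$$\theta\cdot\nabla\eta=\pi_\theta f(x)\,\eta .$$
Let $S_f(\gamma)\in GL(\theta^\perp_{\mathbb C})$ map the incoming value of $\eta$ to the outgoing one. Polarization tomography asks to recover $f$ from $S_f$.

In practice one measures the polarization ellipse but not the phase [NS, §2]. We therefore also consider the weaker data $[S_f]$, the class of $S_f$ modulo nonzero scalar factors. Decompose
$$f\eta=q\eta+b\times\eta+c\,\eta ,$$
with $q$ symmetric and trace-free, $b$ a vector field and $c$ a function. Clearly $[S_f]$ does not depend on $c$.

### Previous results

* Novikov and Sharafutdinov [NS] proved uniqueness for $C^1$-small $f$ from all rays, up to a natural obstruction in the skew-symmetric part. Sharafutdinov [Sh] treated the phase-free problem, again for small $f$.
* Novikov [N2, Problem 1.1] posed the problem of finding a symmetric $f$ from the rays orthogonal to finitely many axes. For small $f$ he solved it by a convergent iteration, using the six axes
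$$\Omega=\{e_1,e_2,e_3\}\cup\{(e_i+e_j)/\sqrt2:\ i<j\}.$$
* Holman [H] proved local uniqueness and stability near generic fields.
* Paternain, Salo, Uhlmann and Zhou [PSUZ, Theorem 8.3] obtained global uniqueness, under convexity hypotheses, on manifolds of dimension at least five. Their ellipticity argument uses this dimension bound.
* For the problem linearized at $f=0$, three orthogonal axes suffice. This is due to Lionheart and Sharafutdinov [LS] without phase, and to Desai and Lionheart [DL] with phase. Two axes do not suffice [DL].

The global theorems for the non-abelian X-ray transform of a connection and Higgs field [N1, E, PS1, PSUZ] concern coefficients of degree at most one in $\theta$. Here the dependence is quadratic, an obstacle pointed out in [N2, Remark 6.2]. To my knowledge, global uniqueness in dimension three was open even for smooth symmetric $f$, all rays and known phase.

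### New results

Put $\Gamma_\omega=\{\theta\in S^2:\theta\cdot\omega=0\}$ and $\Gamma_j=\Gamma_{e_j}$. Fix sets $E_j\subset\Gamma_j$ of positive length, and let $E=E_1\cup E_2\cup E_3$.

**Theorem 1.** *For $f_1,f_2\in C(K;\mathbb C^{3\times 3})$ the following are equivalent.*

*(a) $[S_{f_1}]=[S_{f_2}]$ on all lines with direction in $E$.*

*(b) $[S_{f_1}]=[S_{f_2}]$ on all lines.*

*(c) There is $\lambda\in C^1(K;\mathbb C)$, vanishing on $\partial K$, such that*
$$b_1-b_2=\nabla\lambda,\qquad q_2=e^{2i\lambda}q_1=e^{-2i\lambda}q_1 .$$

**Corollary 2.** *Assume either that $b_1=b_2$, as is the case for symmetric fields, or that $\{q_1\ne0\}$ is dense in $K$. Then (a) implies $q_1=q_2$ and $b_1=b_2$. If $S_{f_1}=S_{f_2}$ on all lines with direction in $E$, then $f_1=f_2$.*

Thus uniqueness in Novikov's Problem 1.1 holds for fields of any size, with as few axes as the linearized problem requires. In photoelasticity $q$ is proportional to the deviatoric stress. Within this model, that stress is determined without phase information, however large the accumulated retardation.

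For the next statement, let $\mathcal F_M$ be the set of symmetric trace-free $q\in C^{1,1}(\mathbb R^3)$ supported in $K$ with $\|q\|_{C^{1,1}}\le M$. Let $S^0_q$ be the continuous representative of $[S_q]$ that has determinant one and equals $I$ on lines missing $K$. For a function $g(y,\theta)$ of the line $y+\mathbb R\theta$, where $y\perp\theta$, let $\tilde g$ be its Fourier transform in $y$. Set
$$\|g\|_Y^2=\sum_{\omega\in\Omega}\int_{\Gamma_\omega}\int_{\theta^\perp}|\omega\times\xi|\,|\tilde g(\xi,\theta)|^2\,d\xi\,d\theta .$$
This is the usual $\dot H^{1/2}$ norm of slice-by-slice tomography.

**Theorem 3.** *For every $M$ there is $C=C(K,M)$ such that*
$$C^{-1}\|q_1-q_2\|_{L^2}\le\|S^0_{q_1}-S^0_{q_2}\|_Y\le C\|q_1-q_2\|_{L^2},\qquad q_1,q_2\in\mathcal F_M .$$
*Every $q\in\mathcal F_M$ is recovered from its six-axis phase-free data by a finite search followed by the iteration (13). The iterates satisfy $\|q^n-q\|_{L^2}\le 2^{-n}\|q^0-q\|_{L^2}$.*

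The constant and the size of the search come from compactness and are not explicit. We use the whole class $[S_f]$, and make no claim about the single entry $S_{11}$ used for small $f$ in [N2].

### Method

As in [NS], equal data give a compactly supported solution $u$ of a linear transport equation. The proof then has three steps.

1. On each circle $\Gamma_j$, the solution is an entire function of the angle, although the coefficients are only continuous in $x$.
2. In a Carleman norm, the high angular Fourier modes of $u$ are much smaller than the low ones.
3. The three circles intersect. Compatibility at the intersections reduces the low modes to a div–curl system, which forces them to vanish up to a gauge.

Complexifying the direction comes from [N1, E]. The use of the recurrence between Fourier modes goes back to [ABK], and Carleman weights in the Fourier degree appear in [PS2]. Unlike [N1, E], we allow essential singularities at $e^{i\phi}=0,\infty$. This is what admits quadratic coefficients.

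## 2. Preliminaries

Let $L^2_K$ denote the $L^2(\mathbb R^3)$ functions, possibly vector or matrix valued, that vanish outside $K$. Differential equations for such functions are understood in distributions on all of $\mathbb R^3$. After a translation, assume
$$K\subset\{x:\ x_1,x_2,x_3>0,\ |x|<R\}.$$
For a parameter $\tau\ge1$, a norm without subscript means
$$\|y\|=\|e^{\tau|x|^2/2}y\|_{L^2}.$$
Constants $C$ do not depend on $\tau$. We need the following standard inequality of Treves type.

**Lemma 4.** *If $\zeta\in\mathbb C^3$, $y\in L^2_K$ and $\zeta\cdot\nabla y\in L^2$, then*
$$\sqrt{2\tau}\,|\zeta|\,\|y\|\le\|\zeta\cdot\nabla y\|,\qquad \|\bar\zeta\cdot\nabla y\|\le(1+R\sqrt{2\tau})\,\|\zeta\cdot\nabla y\| .$$

*Proof.* By mollification we may take $y$ smooth and supported in $|x|<R$. Put $g=e^{\tau|x|^2/2}y$ and $\Lambda=\zeta\cdot(\nabla-\tau x)$. Then $\Lambda^*=-\bar\zeta\cdot(\nabla+\tau x)$ and $[\Lambda^*,\Lambda]=2\tau|\zeta|^2$. Hence
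$$\|\zeta\cdot\nabla y\|^2=\|\Lambda g\|_{L^2}^2=\|\Lambda^*g\|_{L^2}^2+2\tau|\zeta|^2\|g\|_{L^2}^2 .$$
This gives the first inequality. The second follows because $\bar\zeta\cdot(\nabla-\tau x)=-\Lambda^*-2\tau\,\bar\zeta\cdot x$. ∎

**Circular polarizations.** For $\theta\in\Gamma_\omega$ put $n=\omega\times\theta$ and $m_\pm=(n\pm i\omega)/\sqrt2$. Then
$$m_\pm\cdot m_\pm=0,\qquad m_+\cdot m_-=1,\qquad\theta\times m_\pm=\mp i\,m_\pm .$$
In particular the lines $\mathbb Cm_\pm$ depend only on $\theta$. We write endomorphisms of $\theta^\perp_{\mathbb C}$ as matrices in the basis $(m_+,m_-)$. Their diagonal entries do not depend on $\omega$.

Let $F[f](x,\theta)$ be the trace-free part of $\pi_\theta f(x)|_{\theta^\perp_{\mathbb C}}$. Direct calculation gives
$$F[f]=\begin{pmatrix}-i\,b\cdot\theta& m_-\cdot q\,m_-\\ m_+\cdot q\,m_+& i\,b\cdot\theta\end{pmatrix}.\tag{1}$$
On $\Gamma_\omega$ this is a trigonometric polynomial of degree at most two in the angle.

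Let $U_f(x,\theta)$ solve $\theta\cdot\nabla U_f=F[f]U_f$, with $U_f=I$ before the line enters $K$. Its outgoing value $S_f^0$ has determinant one and is a scalar multiple of $S_f$. This agrees with the notation of Theorem 3.

We shall use two elementary facts.

**(F1)** A symmetric trace-free matrix $r$ vanishes if $m\cdot rm=0$ for five pairwise non-proportional vectors $m$ with $m\cdot m=0$. Indeed, by Bézout's theorem its quadratic form then vanishes on the conic $m\cdot m=0$, so $r$ is a multiple of $I$.

**(F2)** For fixed $\theta$, the lines meeting $\operatorname{int}K$ form a connected set on which $S_f^0$ and $\int_\gamma c$ are continuous. The lines meeting only $\partial K$ have measure zero. For all but countably many $\theta\in\Gamma_j$, there are arbitrarily short chords with direction $\theta$ that meet $\operatorname{int}K$. To see the last claim, cut $K$ by a plane orthogonal to $e_j$ through an interior point, and exclude the directions of the countably many boundary segments of this section.

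## 3. One rotation axis

In this section we use orthonormal coordinates in which the axis is $e_3$. For $\phi\in\mathbb C$ put $\theta(\phi)=(\cos\phi,\sin\phi,0)$. Then
$$\theta(\phi)\cdot\nabla=e^{i\phi}Z_++e^{-i\phi}Z_-,\qquad Z_\pm=\tfrac12(\partial_1\mp i\partial_2).$$
Lemma 4 gives
$$\|y\|\le\tau^{-1/2}\|Z_\pm y\|,\qquad\|Z_\mp y\|\le C\tau^{1/2}\|Z_\pm y\|.\tag{2}$$
Consider the system
$$\theta(\phi)\cdot\nabla u=A(\phi)u+H(\phi),\qquad u\in L^2_K.\tag{3}$$
Here $A(\phi)=\sum_{|s|\le2}A_se^{is\phi}$, with square matrices $A_s$ continuous on $K$. The source $H(\phi)=\sum H_le^{il\phi}$ is a trigonometric polynomial with coefficients in $L^2_K$. Let $\mathcal H$ be the Hilbert space $\{u\in L^2_K:\partial_1u,\partial_2u\in L^2(\mathbb R^3)\}$.

**Lemma 5 (continuation in the angle).** *Suppose that (3) is solvable for a set of real $\phi$ of positive measure. Then it has exactly one solution for every $\phi\in\mathbb C$, and*
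$$u(\phi)=\sum_{l\in\mathbb Z}u_le^{il\phi},\qquad \|u_l\|_{\mathcal H}\le C_\beta e^{-\beta|l|}\quad\text{for every }\beta>0 .$$

*Proof.* Put $P_\phi=\theta(\phi)\cdot\nabla-A(\phi)$. Lemma 4 with a fixed large $\tau$ absorbs $A$ and gives
$$\|u\|_{L^2}\le C_\phi\|P_\phi u\|_{L^2}.\tag{4}$$
This proves uniqueness.

*Step 1: near a real angle.* We show that each real angle lies in an open interval with the following property. If (3) is solvable on a subset of this interval of positive measure, then it has a holomorphic $L^2_K$-valued solution on a complex neighbourhood of the whole interval.

After a rotation the angle is $0$. Put $z=\tan\phi$ and $X_z=\partial_1+z\partial_2$, and work in the slab $\Sigma=\{|x_1|<R\}$.

Let $M_0=\sup_K|A(0)|$. Extend $A(0)$ by nearest-point projection onto $K$ and mollify. This gives a smooth $A^\sharp$ with $|A^\sharp|\le M_0$ everywhere and $|A^\sharp-A(0)|\le\varepsilon$ on $K$. Solve $\partial_1g=A^\sharp g$ with $g=I$ at $x_1=-R$. Then $g$ is smooth, and $|g^{\pm1}|\le e^{2RM_0}$ on $\Sigma$ independently of $\varepsilon$.

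The substitution $u=gv$ turns (3) into
$$X_zv=B_zv+\tilde H_z,\tag{5}$$
where
$$B_z=1_K\,g^{-1}\Big[\Big(\frac{A(\phi)}{\cos\phi}-A^\sharp\Big)g-z\,\partial_2g\Big],\qquad \tilde H_z=\frac{g^{-1}H(\phi)}{\cos\phi}.$$
Choose first $\varepsilon$ and then $\delta$ so small that $\|B_z\|_\infty\le1/(4R)$ for $|z|<\delta$.

Let $\mathcal F_2$ be the Fourier transform in $x_2$, with dual variable $\kappa$. For $\pm\operatorname{Im}z\ge0$ define $J_z^\pm$ on $L^2(\Sigma)$ by
$$(\mathcal F_2J_z^\pm y)(x_1,\kappa,x_3)=\int_{\pm R\operatorname{sgn}\kappa}^{x_1}e^{-iz\kappa(x_1-t)}\,(\mathcal F_2y)(t,\kappa,x_3)\,dt .$$
The exponential has modulus at most one. So $J_z^\pm$ has norm at most $2R$, is strongly continuous in the closed half-plane, and is holomorphic in the open half-plane.

We have $X_zJ_z^\pm y=y$ in $\Sigma$. We also have $J_z^\pm X_zv=v$ whenever $v\in L^2_K$ and $X_zv\in L^2$. The latter is clear for test functions in $\Sigma$ and follows in general by mollification.

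The Neumann series
$$v_z^\pm=(I-J_z^\pm B_z)^{-1}J_z^\pm\tilde H_z\in L^2(\Sigma)$$
is continuous on the half-disc $\{|z|<\delta,\ \pm\operatorname{Im}z\ge0\}$ and holomorphic in its interior. By the two identities for $J_z^\pm$, equation (5) has a solution in $L^2_K$ if and only if $1_{\Sigma\setminus K}v_z^\pm=0$. In that case the solution is $v_z^\pm$.

Suppose this holds on a subset of $(-\delta,\delta)$ of positive measure. By the boundary uniqueness theorem for bounded holomorphic functions, $1_{\Sigma\setminus K}v_z^\pm$ vanishes on the whole half-disc, for each sign. On $(-\delta,\delta)$ uniqueness gives $v_z^+=v_z^-$. By Morera's theorem the two functions glue to a holomorphic solution on $|z|<\delta$.

*Step 2: all real angles.* Apply Step 1 at a density point of the given set. The set of real angles for which (3) is solvable then has nonempty interior. By Step 1 this interior is also closed. So $u(\phi)$ exists and is holomorphic near the entire real axis.

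*Step 3: non-real angles.* If $\phi_0\notin\mathbb R$, then $\theta(\phi_0)$ and its conjugate span $\mathbb C^2\times\{0\}$. By Lemma 4 and (4), any solution of (3) at $\phi_0$ lies in $\mathcal H$, and $P_{\phi_0}:\mathcal H\to L^2_K$ is bounded below. So this operator has a bounded left inverse $L$.

Near $\phi_0$, the operator $L_\phi=(LP_\phi)^{-1}L$ is a holomorphic left inverse of $P_\phi$. Equation (3) is solvable exactly where the holomorphic function $(I-P_\phi L_\phi)H(\phi)$ vanishes, and the solution is then $L_\phi H(\phi)$.

Hence, in each open half-plane, the interior of the solvability set is relatively closed. It is nonempty by Step 2, so it is the whole half-plane.

Thus $u$ is entire and $2\pi$-periodic, and it is holomorphic with values in $\mathcal H$ off the real axis. Computing $u_l$ on the lines $\operatorname{Im}\phi=\pm\beta$ gives the stated decay. ∎

**Lemma 6 (high modes).** *In the situation of Lemma 5, suppose $H_l=0$ for $|l|>\nu$, where $\nu\ge0$. Then for large $\tau$ and either sign,*
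$$\sum_{l\ge\nu}\|Z_\pm u_{\pm l}\|+\|Z_\mp u_{\pm(\nu+1)}\|\le C\,\|u_{\pm(\nu-1)}\| .$$

*Proof.* By symmetry take the upper sign. For $l\ge\nu$, the coefficient of $e^{i(l+1)\phi}$ in (3) reads
$$Z_+u_l=-Z_-u_{l+2}+\sum_{|s|\le2}A_su_{l+1-s}.$$
Put $a_l=\|Z_+u_l\|$ and $M_1=1+\max_s\|A_s\|_\infty$. By (2),
$$a_l\le C\tau^{1/2}a_{l+2}+M_1\sum_{s=l-1}^{l+3}\|u_s\| .$$
For every $\rho\ge1$, the sum $a=\sum_{l\ge\nu}\rho^{l-\nu}a_l$ is finite by Lemma 5. Summing and using (2) again, we get
$$a\le\big(C\tau^{1/2}\rho^{-2}+5M_1\rho\,\tau^{-1/2}\big)\,a+M_1\|u_{\nu-1}\| .$$
Take $\rho=\tau^{1/2}/(20M_1)$. For large $\tau$ the bracket is at most $1/2$, so $a\le2M_1\|u_{\nu-1}\|$. Finally,
$$\|Z_-u_{\nu+1}\|\le C\tau^{1/2}a_{\nu+1}\le C\tau^{1/2}\rho^{-1}a\le Ca.\qquad∎$$

## 4. An estimate for the Laplacian

With indices modulo 3, the Cauchy–Riemann operators belonging to the three axes are
$$Z^j_\pm=\tfrac12(\partial_{j+1}\mp i\partial_{j+2}).$$
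After conjugation by our weight, their characteristic sets over $K$ are disjoint from that of $\Delta$. The next lemma exploits this.

**Lemma 7.** *Let $v,y_\alpha,g_\alpha\in L^2_K$, with $\alpha$ in a finite set, satisfy*
$$\Delta v=\sum_\alpha\big(Q_\alpha(\nabla)y_\alpha+L_\alpha(\nabla)g_\alpha\big),$$
*where $Q_\alpha$ are quadratic forms and $L_\alpha$ are linear forms with constant coefficients. Suppose $Z_\alpha y_\alpha\in L^2$, where each $Z_\alpha$ is one of the six operators $Z^j_\pm$. Then for large $\tau$,*
$$\|v\|\le C\tau^{-1/2}\sum_\alpha\big(\|Z_\alpha y_\alpha\|+\|g_\alpha\|\big).$$

*Proof.* For $k=\xi+i\eta\in\mathbb C^3$ let $\hat y(k)=\int e^{-ik\cdot x}y\,dx$. Put
$$d\mathsf g(\eta)=(\pi\tau)^{-3/2}e^{-|\eta|^2/\tau}d\eta,\qquad d\mu=(2\pi)^{-3}d\xi\,d\mathsf g(\eta).$$
Plancherel's theorem and the identity $2\eta\cdot x-|\eta|^2/\tau=\tau|x|^2-|\eta-\tau x|^2/\tau$ give
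$$\int|\hat y|^2d\mu=\|y\|^2,\qquad \iint|x-\eta/\tau|^2\,|e^{\eta\cdot x}y|^2\,dx\,d\mathsf g(\eta)=\frac{3}{2\tau}\|y\|^2.\tag{6}$$

*Two exceptional sets.* Fix $\delta>0$ such that the closed $\delta$-neighbourhood of $K$ lies in the open positive octant. Put $\ell=\sqrt\tau/10$ and
$$\mathcal O_1=\{k:\operatorname{dist}(\eta/\tau,K)>\delta\},\qquad\mathcal O_2=\{k:|\xi\cdot\eta|\le\ell|\eta|\}.$$
By (6), $\int_{\mathcal O_1}|\hat v|^2d\mu\le\frac{3}{2\tau\delta^2}\|v\|^2$. This is at most $\frac14\|v\|^2$ for large $\tau$.

For a function $\varphi$ of one variable and any $t_0$, the Cauchy–Schwarz inequality gives Carlson's inequality
$$\sup|\hat\varphi|^2\le\|\varphi\|_{L^1}^2\le2\pi\|\varphi\|_{L^2}\|(t-t_0)\varphi\|_{L^2}.$$
Apply it to $e^{\eta\cdot x}v$ in the direction of $\eta$, and use Plancherel in the other two directions. For fixed $\eta\neq0$ this gives
$$(2\pi)^{-3}\int_{|\xi\cdot\eta|\le\ell|\eta|}|\hat v|^2d\xi\le2\ell\,\|e^{\eta\cdot x}v\|_{L^2}\,\big\||x-\eta/\tau|\,e^{\eta\cdot x}v\big\|_{L^2}.$$
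Integrating in $\eta$ and using (6),
$$\int_{\mathcal O_2}|\hat v|^2d\mu\le2\ell\sqrt{3/(2\tau)}\,\|v\|^2\le\tfrac14\|v\|^2 .$$
So at least half of $\int|\hat v|^2d\mu$ comes from the complement of $\mathcal O_1\cup\mathcal O_2$.

*Pointwise bounds on the complement.* Recall that $k\cdot k=|\xi|^2-|\eta|^2+2i\,\xi\cdot\eta$. First,
$$|k|\le C\tau^{-1/2}|k\cdot k|.\tag{7}$$
Indeed, if $|\xi|\le2|\eta|$, then $|k\cdot k|\ge2\ell|\eta|\ge2\ell|k|/\sqrt5$. Otherwise $|k\cdot k|\ge\frac35|k|^2\ge\frac35\ell|k|$.

Second, write $Z^j_\pm=\zeta\cdot\nabla$, so that $k\cdot k=k_j^2+4(\zeta\cdot k)(\bar\zeta\cdot k)$. Outside $\mathcal O_1$ we have $|\eta|\le C\eta_j\le C|k_j|$. Hence
$$|k|^2=\operatorname{Re}(k\cdot k)+2|\eta|^2\le C|k\cdot k|+C|k|\,|\zeta\cdot k|.\tag{8}$$

The equation for $v$ gives $|k\cdot k|\,|\hat v|\le C\sum(|k|^2|\hat y_\alpha|+|k|\,|\hat g_\alpha|)$. By (7) and (8), on the complement,
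$$|\hat v|\le C\sum_\alpha\Big(|\hat y_\alpha|+\tau^{-1/2}|\widehat{Z_\alpha y_\alpha}|+\tau^{-1/2}|\hat g_\alpha|\Big).$$
Take norms in $L^2(d\mu)$ and use (6) and (2). ∎

## 5. Three rotation axes

**Proposition 8.** *Let $f_1,f_2\in C(K;\mathbb C^{3\times3})$, put $F_i=F[f_i]$, and let $h\in L^2_K$ be $3\times3$-matrix valued. Suppose that for almost every $\theta\in E$ the equation*
$$\theta\cdot\nabla u=F_1u-uF_2+F[h]\tag{9}$$
*has a solution $u\in L^2_K$ with values in $\operatorname{End}\theta^\perp_{\mathbb C}$. Then a single diagonal matrix $D(x)=\operatorname{diag}(d_+,d_-)\in L^2_K$ is the unique solution of (9) for every $\theta\in\Gamma_1\cup\Gamma_2\cup\Gamma_3$.*

*Proof.* Parametrize $\Gamma_j$ by
$$\theta=\cos\phi\,e_{j+1}+\sin\phi\,e_{j+2},\qquad n=-\sin\phi\,e_{j+1}+\cos\phi\,e_{j+2}.$$
By (1), equation (9) has the form (3) on each circle, with $H$ of degree at most two. Lemma 5 gives solutions $u^j(\phi)=\sum u_l^je^{il\phi}$. At a point where two circles meet, the two solutions are the same endomorphism, by uniqueness.

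Let $D=\operatorname{diag}(d_+,d_-)$ be the diagonal part of $u^1_0$, and put $w^j=u^j-D$. The $w^j$ also agree as endomorphisms at the intersection points. They satisfy
$$\theta\cdot\nabla w^j=\Phi^j+H',\tag{10}$$
where
$$\Phi^j=F_1w^j-w^jF_2,\qquad H'=F[h]+F_1D-DF_2-\theta\cdot\nabla D .$$
By (1), the diagonal entries of $H'$ contain only the modes $e^{\pm i\phi}$. Its off-diagonal entries are $m_\pm\cdot r^\pm m_\pm$, where
$$r^\pm=q_h+d_\pm q_1-d_\mp q_2$$
and $q_h$ is the symmetric trace-free part of $h$. The symmetric fields $r^\pm$ are the same for all three circles.

We must show that $w^j=0$. Put
$$N=N(\tau)=\sum_{j=1}^3\sum_{|l|\le1}\|w^j_l\| .$$
Define two vector spaces of functions that do not depend on $\tau$. For matrices, membership is meant entrywise.

* $\mathcal B$ consists of the $y\in L^2_K$ such that $\|y\|\le CN$ for some $C$ and all large $\tau$.
* $\mathcal S$ is spanned by the $y\in L^2_K$ such that $Zy\in\mathcal B$ for one of the six operators $Z=Z^j_\pm$.

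By (2), every $y\in\mathcal S$ satisfies $\|y\|\le C\tau^{-1/2}N$.

*Step 1: high modes.* Apply Lemma 6 to $u^j$ with $\nu=2$, noting that $u^j_l=w^j_l$ for $l\ne0$. We obtain
$$w^j_l\in\mathcal S\ \ (|l|\ge2),\qquad\sum_{|l|\ge2}w^j_le^{il\phi}\in\mathcal S\ \ (\phi\in\mathbb R),\qquad Z^j_\mp w^j_{\pm3}\in\mathcal B.\tag{11}$$
Every Fourier coefficient of $w^j$ therefore lies in $\mathcal B$. Hence so does every Fourier coefficient of $\Phi^j$.

*Step 2: diagonal entries.* Fix one of the two diagonal positions, and let $y^j$ be that entry of $w^j$. The modes $\pm2$ of (10) give
$$Z^j_\pm y^j_{\pm1}+Z^j_\mp y^j_{\pm3}\in\mathcal B .$$
So $y^j_{\pm1}\in\mathcal S$ by (11). Thus $y^j(\phi)-y^j_0\in\mathcal S$ for each real $\phi$. Now $y^1_0=0$ by the choice of $D$, and $y^j=y^1$ at the points of $\Gamma_j\cap\Gamma_1$. Hence $y^j_0\in\mathcal S$ for every $j$.

*Step 3: off-diagonal entries at the intersections.* Fix $\sigma=\pm1$ and write $r=r^\sigma$. On $\Gamma_j$ put $m=n+i\sigma e_j$ and $p^j=m\cdot w^jm$. This is twice an off-diagonal entry of $w^j$.

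The components of $m$ form a basis of the trigonometric polynomials of degree at most one. So there is a unique vector field $V_j=(V_{j1},V_{j2},V_{j3})\in L^2_K$ with
$$\sum_{|l|\le1}p^j_le^{il\phi}=V_j\cdot m .$$

The circles $\Gamma_1$ and $\Gamma_2$ meet at $\theta=se_3$, $s=\pm1$. There the respective vectors $m$ are
$$m^{(1)}=i\sigma e_1-se_2,\qquad m^{(2)}=se_1+i\sigma e_2 .$$
Since $m^{(1)}=i\sigma s\,m^{(2)}$, we have $p^1=-p^2$ at these points. By (11),
$$i\sigma(V_{11}+V_{22})+s(V_{21}-V_{12})\in\mathcal S,\qquad s=\pm1 .$$
Use both values of $s$ and permute the indices cyclically. For $i\ne j$ we find that $V_{ii}+V_{jj}$ and $V_{ij}-V_{ji}$ lie in $\mathcal S$. In particular each $V_{jj}\in\mathcal S$.

Modulo $\mathcal S$, every $V_{ij}$ is therefore either zero or a component of
$$v=(v_1,v_2,v_3)=(V_{23},V_{31},V_{12}).$$

*Step 4: the div–curl system.* Let $\mathcal E$ be the space of distributions spanned by $\mathcal B$ and the first derivatives of elements of $\mathcal S$.

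By Steps 1 and 3, all Fourier coefficients of $p^1-(v_2\cos\phi-v_3\sin\phi)$ lie in $\mathcal S$. By (10), all Fourier coefficients of
$$(\cos\phi\,\partial_2+\sin\phi\,\partial_3)(v_2\cos\phi-v_3\sin\phi)-m\cdot rm$$
therefore lie in $\mathcal E$. On $\Gamma_1$ we have $m=(i\sigma,-\sin\phi,\cos\phi)$, so this expression equals
$$\begin{aligned}&(\partial_2v_2-r_{33}+r_{11})\cos^2\phi-(\partial_3v_3+r_{22}-r_{11})\sin^2\phi\\&\quad+(\partial_3v_2-\partial_2v_3+2r_{23})\sin\phi\cos\phi+2i\sigma\,(r_{12}\sin\phi-r_{13}\cos\phi).\end{aligned}$$
The five trigonometric functions here are linearly independent. Thus
$$r_{12},\qquad \partial_3v_2-\partial_2v_3+2r_{23},\qquad\partial_2v_2-r_{33}+r_{11}$$
lie in $\mathcal E$. The other two circles give their cyclic permutations.

The first two families show that $\operatorname{curl}v\in\mathcal E$. Summing the third family shows that $\operatorname{div}v\in\mathcal E$. Since $\Delta v=\nabla\operatorname{div}v-\operatorname{curl}\operatorname{curl}v$, Lemma 7 yields
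$$\|v\|\le C\tau^{-1/2}N .$$

*Conclusion.* Steps 2–4, for both values of $\sigma$, bound every entry of every $w^j_l$ with $|l|\le1$. They give $N\le C\tau^{-1/2}N$, so $N=0$ for large $\tau$. By (11), all the other modes vanish as well. ∎

## 6. Proofs of Theorem 1 and Corollary 2

Write $U_i=U_{f_i}$ and $F_i=F[f_i]$. The implication (b)⇒(a) is trivial.

**(a)⇒(c).** Both normalized matrices have determinant one, so $S^0_{f_1}=\pm S^0_{f_2}$ on lines with direction in $E$. On short chords both are close to $I$. By (F2), for all but countably many $\theta\in E$ the sign is $+$ on almost every line.

For such $\theta$, the matrix $G=U_1U_2^{-1}$ satisfies
$$\theta\cdot\nabla G=F_1G-GF_2.\tag{12}$$
Since $K$ is convex, $G=I$ almost everywhere outside $K$. So $u=G-I\in L^2_K$ solves (9) with $h=f_1-f_2$.

By Proposition 8, $G$ is diagonal and independent of $\theta$, and (12) holds on all three circles. Since $G$ is bounded and $\det G=1$, we have $G=\operatorname{diag}(d,d^{-1})$, with $d^{\pm1}$ bounded and $d=1$ outside $K$.

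The first diagonal entry of (12) gives
$$\nabla d=-i(b_1-b_2)\,d\quad\text{on }\mathbb R^3 .$$
Thus $d$ is Lipschitz and nowhere zero. Write $d=e^{-i\lambda}$, with $\lambda$ Lipschitz and $\lambda=0$ on the connected set $\mathbb R^3\setminus K$. Then $\nabla\lambda=b_1-b_2$. Hence $\lambda\in C^1(K)$ and $\lambda|_{\partial K}=0$.

The off-diagonal entries of (12) give
$$m_\pm\cdot(d^{\pm1}q_1-d^{\mp1}q_2)\,m_\pm=0\qquad(\theta\in\Gamma_1).$$
By (F1), $q_2=d^2q_1=d^{-2}q_1$.

**(c)⇒(b).** By (1), $G=\operatorname{diag}(e^{-i\lambda},e^{i\lambda})$ satisfies (12) along every line, and $G=I$ outside $\operatorname{int}K$. Hence $U_1=GU_2$ and $S^0_{f_1}=S^0_{f_2}$. ∎

**Proof of Corollary 2.** If $b_1=b_2$, then $\lambda=0$. If $\{q_1\ne0\}$ is dense, then $e^{4i\lambda}=1$ on $K$, and again $\lambda=0$ by continuity. In both cases $f_1-f_2=cI$ for a function $c$.

It follows that $S_{f_1}(\gamma)=e^{\int_\gamma c}S_{f_2}(\gamma)$. If the data agree with phase, then $\int_\gamma c\in2\pi i\mathbb Z$. By (F2), for almost every $\theta\in E_1$ this integral vanishes on almost every line with direction $\theta$. So $\hat c$ vanishes on the planes $\theta^\perp$, whose union has positive measure. Since $\hat c$ is real analytic, $c=0$. ∎

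## 7. Proof of Theorem 3

For $q_1,q_2\in\mathcal F_M$ and symmetric trace-free $h\in L^2_K$, define
$$T_{q_1,q_2}h\,(y,\theta)=\int_{\mathbb R} W(y+t\theta,\theta)\,h(y+t\theta)\,dt,\qquad Wh=S^0_{q_1}U_{q_1}^{-1}F[h]\,U_{q_2}.$$
Integrating the derivative of $U_{q_1}^{-1}U_{q_2}$ along a line gives the pseudolinearization identity of [NS]:
$$S^0_{q_1}-S^0_{q_2}=T_{q_1,q_2}(q_1-q_2).$$
We show that $T=T_{q_1,q_2}$ is bounded above and below from $L^2_K$ to $Y$, uniformly in $q_1,q_2$.

**Upper bound and continuity.** On $\Gamma_\omega$ expand $W=\sum_lW^\omega_l(x)e^{il\phi}$. The weight is uniformly $C^{1,1}$ in $\phi$, so
$$\|W^\omega_l\|_{C(K)}\le C(1+l^2)^{-1}.$$
For $\xi\perp\theta$ we have
$$\widetilde{Th}(\xi,\theta)=\sum_le^{il\phi}\,\widehat{W^\omega_lh}(\xi).$$

Put $\theta_\omega(\xi)=\omega\times\xi/|\omega\times\xi|$. The map $(\theta,\xi)\mapsto\xi$, for $\theta\in\Gamma_\omega$ and $\xi\perp\theta$, is two-to-one off the axis, with Jacobian $|\omega\times\xi|$. Therefore
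$$\|g\|_Y^2=\sum_{\omega\in\Omega}\sum_\pm\int_{\mathbb R^3}|\tilde g(\xi,\pm\theta_\omega(\xi))|^2\,d\xi .$$
Plancherel's theorem now gives $\|Th\|_Y\le C\sum_{\omega,l}\|W^\omega_l\|_{C(K)}\|h\|_{L^2}$.

The set $\mathcal F_M$ is compact in the uniform topology, which coincides on it with the $L^2$ topology. Each $W_l^\omega$ depends continuously on $(q_1,q_2)$. By dominated convergence, $T_{q_1,q_2}$ is continuous in operator norm.

**Ellipticity.** Fix $\xi\ne0$. At least three of the vectors $\omega\times\xi$, $\omega\in\Omega$, are nonzero and pairwise non-parallel. Otherwise $\Omega$ would lie in the union of two planes. This is impossible, because a quadratic form vanishing on $\Omega$ is zero.

Three pairwise non-parallel directions $\theta$ give six distinct lines $\mathbb Cm_\pm$. By (1) and (F1), the symbol
$$\Big(\frac{|\omega\times\xi|}{|\xi|}\,W\big(x,\theta_\omega(\xi)\big)\Big)_{\omega\in\Omega}$$
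is therefore injective on symmetric trace-free matrices. It is continuous on $K\times S^2$, so it is bounded below by some $c_0>0$.

Let $\mathcal T$ be the operator with this symbol in which the multiplications in $x$ act first. The formulas above give $\|\mathcal Th\|_{L^2}\le C\|Th\|_Y$. Moreover $\mathcal T=\sum_\alpha a_\alpha(-i\nabla)W_\alpha(x)$, where the $a_\alpha$ are continuous on $S^2$ and homogeneous of degree zero, and $\sum\|a_\alpha\|_\infty\|W_\alpha\|_\infty<\infty$.

Truncate this sum and smooth its factors, changing both the operator and the symbol by less than $c_0/10$. The result is, modulo a smoothing operator, a classical pseudodifferential operator of order zero. Its symbol is bounded below by $9c_0/10$ over $K$. Gårding's inequality bounds it below by $\frac{c_0}2\|h\|_{L^2}-C\|h\|_{H^{-1}}$. Hence
$$\|h\|_{L^2}\le C\|Th\|_Y+C\|h\|_{H^{-1}} .$$

**Injectivity.** Suppose $Th=0$. For almost every $\theta\in\Gamma_j$, the function
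$$u(x)=U_{q_1}(x,\theta)\Big(\int_{-\infty}^0\big(U_{q_1}^{-1}F[h]U_{q_2}\big)(x+t\theta,\theta)\,dt\Big)U_{q_2}(x,\theta)^{-1}$$
lies in $L^2_K$ and solves (9). By Proposition 8, $u=D(x)$ is diagonal. The matrices $F[q_i]$ and $F[h]$ have zero diagonal, so (9) gives $\nabla D=0$. Thus $D=0$ and $F[h]=0$, whence $h=0$ by (F1).

The embedding $L^2_K\subset H^{-1}$ is compact. So the last estimate and injectivity imply that $T$ is bounded below. Norm continuity and the compactness of $\mathcal F_M\times\mathcal F_M$ make this bound uniform. This proves the two-sided inequality. From now on, $C$ is a constant for which both bounds on $T$ hold.

**Reconstruction.** We combine a finite search with a local iteration, as in [AS]. Given the data $S^0_q$, define
$$q^{n+1}=\operatorname*{argmin}_{p\in\mathcal F_M}\big\|S^0_q-S^0_{q^n}-T_{q^n,q^n}(p-q^n)\big\|_Y^2 .\tag{13}$$
This is a strictly convex quadratic problem on a compact convex set, so it has a unique solution.

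Let $\mathcal R(p)$ be the expression inside the norm. Then
$$\mathcal R(q)=(T_{q,q^n}-T_{q^n,q^n})(q-q^n),\qquad \mathcal R(q)-\mathcal R(q^{n+1})=T_{q^n,q^n}(q^{n+1}-q).$$
Since $\|\mathcal R(q^{n+1})\|_Y\le\|\mathcal R(q)\|_Y$, we obtain
$$\|q^{n+1}-q\|_{L^2}\le2C\,\|T_{q,q^n}-T_{q^n,q^n}\|_{L^2\to Y}\,\|q^n-q\|_{L^2}.$$
By uniform continuity there is $\delta=\delta(K,M)>0$ such that the contraction factor is at most $1/2$ whenever $\|q^n-q\|_{L^2}\le\delta$.

Fix a finite $(\delta/C^2)$-net in $\mathcal F_M$ for the $L^2$ distance. Let $q^0$ be an element of the net whose data are closest to $S^0_q$ in $Y$. The two-sided inequality gives $\|q^0-q\|_{L^2}\le\delta$. The claimed convergence follows by induction. ∎

## References

[ABK] E. V. Arbuzov, A. L. Bukhgeim, S. G. Kazantsev, Two-dimensional tomography problems and the theory of A-analytic functions, *Siberian Adv. Math.* 8 (1998).

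[AS] G. S. Alberti, M. Santacesaria, Infinite-dimensional inverse problems with finite measurements, *Arch. Ration. Mech. Anal.* 243 (2022).

[DL] N. M. Desai, W. R. B. Lionheart, An explicit reconstruction algorithm for the transverse ray transform of a second rank tensor field from three axis data, *Inverse Problems* 32 (2016); arXiv:1511.05305.

[E] G. Eskin, On non-abelian Radon transform, *Russ. J. Math. Phys.* 11 (2004), 391–408.

[H] S. Holman, Generic local uniqueness and stability in polarization tomography, *J. Geom. Anal.* 23 (2013).

[LS] W. Lionheart, V. Sharafutdinov, Reconstruction algorithm for the linearized polarization tomography problem with incomplete data, *Contemp. Math.* 494 (2009), 137–160.

[N1] R. G. Novikov, On determination of a gauge field on $\mathbb R^d$ from its non-abelian Radon transform along oriented straight lines, *J. Inst. Math. Jussieu* 1 (2002), 559–629.

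[N2] R. G. Novikov, On iterative reconstruction in the nonlinearized polarization tomography, arXiv:0904.2469 (2009).

[NS] R. G. Novikov, V. A. Sharafutdinov, On the problem of polarization tomography: I, *Inverse Problems* 23 (2007), 1229–1257.

[PS1] G. P. Paternain, M. Salo, The non-Abelian X-ray transform on surfaces, arXiv:2006.02257.

[PS2] G. P. Paternain, M. Salo, Carleman estimates for geodesic X-ray transforms, arXiv:1805.02163.

[PSUZ] G. P. Paternain, M. Salo, G. Uhlmann, H. Zhou, The geodesic X-ray transform with matrix weights, *Amer. J. Math.* 141 (2019); arXiv:1605.07894.

[Sh] V. A. Sharafutdinov, The problem of polarization tomography: II, *Inverse Problems* 24 (2008), 035010.
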